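# A short proof of the Chatterjee–Diaconis theorem on fluctuations of the Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Diaconis found the limit law of the number of condensed particles in the canonical ideal Bose gas, for every spectrum obeying a Weyl law with exponent $\alpha\ge1$. We give a short, self-contained proof of their full theorem. We construct the occupation numbers by rounding down the exponential variables that appear in the limit. The non-Gaussian cases then follow from a one-line bound on the rounding error. The Gaussian cases, including the borderline case $\alpha=2$, follow from one third-moment bound. Neither argument uses the Weyl law, which is needed only to evaluate a mean and a variance and to decide which case applies.

## 1. Introduction

### The theorem

Let $E_0<E_1\le E_2\le\cdots$ be energy levels. The *canonical ensemble* of $n$ bosons at inverse temperature $\beta=1/(k_BT)$ is the random sequence $(N_0,N_1,\dots)$ of non-negative integers with sum $n$ whose law is

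$$\mathbb P(N_j=n_j\text{ for all }j)\ \propto\ \exp\Big(-\beta\sum_j n_jE_j\Big).$$

The *Weyl law* with constants $L>0$ and $\alpha\ge1$ is the condition

$$\#\{j:E_j\le\lambda\}\sim L\lambda^\alpha\qquad(\lambda\to\infty).\tag{1}$$

Put $A=L\Gamma(\alpha+1)$. For fixed $t>0$, the temperature $T$ and the critical value $t_c$ are defined by

$$
\begin{aligned}
T&=t\,n^{1/\alpha}, & k_Bt_c&=(A\zeta(\alpha))^{-1/\alpha} &&\text{if }\alpha>1,\\
T&=t\,n/\log n, & k_Bt_c&=1/L &&\text{if }\alpha=1.
\end{aligned}\tag{2}
$$

Throughout, $X_1,X_2,\dots$ are independent exponential variables of mean 1, and $\Rightarrow$ denotes convergence in distribution. When the series converges, put

$$V=\sum_{j\ge1}\frac{1-X_j}{E_j-E_0},\qquad W=k_Bt_c\,V.$$

**Theorem 1** (Chatterjee and Diaconis [1, Theorem 2.2]). *Assume (1) and (2), let $0<t<t_c$, and let $n\to\infty$. If $\alpha<2$, the series defining $W$ converges almost surely and in $L^2$. Moreover,*

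$$
\begin{aligned}
\frac{N_0-\mathbb EN_0}{n/\log n}&\Rightarrow (t/t_c)\,W &&\text{if }\alpha=1,\\
\frac{N_0-\mathbb EN_0}{n^{1/\alpha}}&\Rightarrow (t/t_c)\,W &&\text{if }1<\alpha<2,\\
\frac{N_0-\mathbb EN_0}{\sqrt{n\log n}}&\Rightarrow \mathcal N\big(0,\ 3(t/t_c)^2/\pi^2\big) &&\text{if }\alpha=2,\\
\frac{N_0-\mathbb EN_0}{\sqrt n}&\Rightarrow \mathcal N\big(0,\ (t/t_c)^\alpha\zeta(\alpha-1)/\zeta(\alpha)\big) &&\text{if }\alpha>2.
\end{aligned}
$$

Subtracting $E_0$ from every level changes neither the ensemble, nor (1), nor $W$. **From now on $E_0=0$, and sums over $j$ run over $j\ge1$.**

### Previous work

The only proof of Theorem 1 in full generality that I know is the original one [1]. It represents the excited occupation numbers as conditioned independent geometric variables. It proves a lemma replacing spectral sums by integrals, followed by separate laws of large numbers for $\alpha>1$ and $\alpha=1$. It then expands the logarithm of a characteristic function as a double series and finds its limit three times, for $\alpha<2$, $\alpha>2$ and $\alpha=2$.

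Deuchert and Li [2] recently proved large deviation estimates for the same model. They quote Theorem 1 from [1]. They also point out that the sum-to-integral lemma of [1] is applied there to singular functions that it does not cover, and they state a suitable extension.

The distinction between Gaussian and non-Gaussian traps is well known in physics from cumulant computations; see [3, 4] and, for a recent account, [5].

### What is new

The contribution is a simpler proof. It keeps the geometric representation and replaces the analysis that follows it.

| Task | In [1] | Here |
|---|---|---|
| Limit law for $\alpha<2$ | Limit of an infinite product, matched with the characteristic function of $W$ | The rounding bound (6) |
| Limit law for $\alpha>2$ | Asymptotics of a complex double series | The moment bound (7) |
| Limit law for $\alpha=2$ | A further double series, a cutoff at $\beta^{-1}(\log(1/\beta))^{-1/4}$, and two intermediate approximations | The same bound (7) |
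| Spectral asymptotics | Three lemmas, using weak convergence of measures and a $\log\log$ cutoff | Lemma 3 |

The cases merge because we normalize by the exact standard deviation and evaluate it only at the end. The probabilistic argument therefore proves a statement with no Weyl law and no prescribed temperature scale. To state it, put

$$m_j=\frac1{e^{\beta E_j}-1},\qquad \mu=\sum_j m_j,\qquad \sigma^2=\sum_j m_j(1+m_j).$$

We will use the immediate bounds

$$m_j\le m_1\le\frac1{\beta E_1},\qquad \sigma^2\le(1+m_1)\mu.\tag{3}$$

Since $m_j\le e^{-\beta E_j}/(1-e^{-\beta E_1})$, both $\mu$ and $\sigma$ are finite when $\sum_je^{-\beta E_j}<\infty$.

**Theorem 2.** *Suppose that $\sum_je^{-sE_j}<\infty$ for all $s>0$. Let $n\to\infty$ and $\beta=\beta_n\to0$ in such a way that $(n-\mu)/\sigma\to+\infty$.*

*(a) If $\sum_jE_j^{-2}<\infty$, then the series $V$ converges almost surely and in $L^2$, and $\beta(N_0-\mathbb EN_0)\Rightarrow V$.*

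*(b) If $\sum_jE_j^{-2}=\infty$, then $(N_0-\mathbb EN_0)/\sigma\Rightarrow\mathcal N(0,1)$.*

The proof also checks that conditioning moves the mean by a negligible amount. This is needed in order to center at $\mathbb EN_0$, and is left implicit in [1].

### Borrowed ingredients

The geometric representation is [1, Lemma 3.4], where its folklore origins are noted. It is analogous to Fristedt's device for random partitions [6], and we reprove it below. Rounding an exponential variable is a standard way to generate a geometric one [7, Chapter X]. The expansion (9) is classical and is also used in [1]. Lyapunov's theorem is applied to tilted geometric variables, for a different purpose, in [2, Lemma 2.8].

Besides elementary measure theory, we use two textbook facts about independent centered variables $Y_j$.

* **Kolmogorov's criterion** [8, Theorem 22.6]. If $\sum_j\mathbb EY_j^2<\infty$, then $\sum_jY_j$ converges almost surely. By orthogonality it also converges in $L^2$, and its variance is $\sum_j\mathbb EY_j^2$.
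* **Lyapunov's theorem** [8, Theorem 27.3]. If the $Y_j$ depend on $n$, with $\sum_j\mathbb EY_j^2=1$ and $\sum_j\mathbb E|Y_j|^3\to0$, then $\sum_jY_j\Rightarrow\mathcal N(0,1)$.

The second fact is usually stated for finite sums. Its short proof, which also covers infinite sums, is recalled in the appendix.

## 2. Proof of Theorem 2

**Step 1: rounding.** Define

$$Z_j=\Big\lfloor\frac{X_j}{\beta E_j}\Big\rfloor,\qquad M=\sum_jZ_j.$$

For integers $k\ge0$ we have $\mathbb P(Z_j\ge k)=e^{-k\beta E_j}$, so the $Z_j$ are independent geometric variables. For small $u$ their generating function is $\mathbb E(1+u)^{Z_j}=1/(1-m_ju)$. Thus $\mathbb E\binom{Z_j}{r}=m_j^r$, which gives

$$\mathbb EZ_j=m_j,\qquad \operatorname{Var}Z_j=m_j(1+m_j),\qquad \mathbb EZ_j^3=m_j+6m_j^2+6m_j^3.\tag{4}$$

Hence $M$ has mean $\mu$ and variance $\sigma^2$, and is finite almost surely.

The probability that $(Z_j)_{j\ge1}$ equals a given sequence $(n_j)_{j\ge1}$ with finite sum is a constant times $\exp(-\beta\sum_jn_jE_j)$. The canonical ensemble has the same weights, restricted to $\sum_jn_j\le n$, with the remaining particles in the ground state. Therefore

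$$(N_0,N_1,N_2,\dots)\ \text{ has the law of }\ (n-M,Z_1,Z_2,\dots)\ \text{ given }\ B=\{M\le n\}.\tag{5}$$

**Step 2: the limit of $M$ when $\sum_jE_j^{-2}<\infty$.** The series $V$ converges almost surely and in $L^2$ by Kolmogorov's criterion. The rounding errors $D_j=X_j/E_j-\beta Z_j$ are independent and satisfy

$$0\le D_j\le\min(\beta,\ X_j/E_j),\qquad D_j-\mathbb ED_j=\beta(m_j-Z_j)-\frac{1-X_j}{E_j}.$$

Summing over $j$ and using $\mathbb EX_j^2=2$, we obtain

$$\mathbb E\big[(\beta(\mu-M)-V)^2\big]=\sum_j\operatorname{Var}D_j\le\sum_j\min\big(\beta^2,\ 2E_j^{-2}\big)\longrightarrow0\tag{6}$$

by dominated convergence. So $\beta(\mu-M)\to V$ in $L^2$.

**Step 3: the limit of $M$ when $\sum_jE_j^{-2}=\infty$.** We have $\beta^2\sigma^2\ge\sum_j(\beta m_j)^2$, and $\beta m_j\to1/E_j$ for each $j$. Fatou's lemma gives $\beta\sigma\to\infty$. By (4),

$$\mathbb E|Z_j-m_j|^3\le\mathbb EZ_j^3+m_j^3\le7m_j(1+m_j)^2\le7(1+m_1)\operatorname{Var}Z_j.$$

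Summing over $j$ and using (3), we obtain

$$\frac1{\sigma^3}\sum_j\mathbb E|Z_j-m_j|^3\le\frac{7(1+m_1)}{\sigma}\le\frac{7(\beta+1/E_1)}{\beta\sigma}\longrightarrow0.\tag{7}$$

By Lyapunov's theorem, $(\mu-M)/\sigma\Rightarrow\mathcal N(0,1)$.

**Step 4: conditioning.** Put $Y=c(\mu-M)$, where $c=\beta$ in case (a) and $c=1/\sigma$ in case (b). By Steps 2 and 3, $Y$ has the required limit law and $\mathbb EY^2$ is bounded. By (5), $c(N_0-\mathbb EN_0)$ has the law of $Y-\mathbb E(Y\mid B)$ given $B$.

For large $n$, Chebyshev's inequality gives

$$\delta:=\mathbb P(B^c)\le\frac{\sigma^2}{(n-\mu)^2}\longrightarrow0.$$

Conditioning on $B$ changes the probability of any event by at most $\delta$, so it does not change the limit law of $Y$. Since $\mathbb EY=0$, the Cauchy–Schwarz inequality gives

$$|\mathbb E(Y\mid B)|=\frac{|\mathbb E(Y\mathbf 1_{B^c})|}{1-\delta}\le\frac{\sqrt{\delta\,\mathbb EY^2}}{1-\delta}\longrightarrow0.$$

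This proves both parts. $\square$

## 3. Proof of Theorem 1

Assume (1). It remains to evaluate $\mu$ and $\sigma$. Define

$$h(s)=s^\alpha\sum_je^{-sE_j},\qquad H_p(\beta)=\sum_{k\ge1}\frac{h(k\beta)}{k^p}.\tag{8}$$

The geometric series $m_j=\sum_{k\ge1}e^{-k\beta E_j}$ and its derivative $m_j(1+m_j)=\sum_{k\ge1}ke^{-k\beta E_j}$ have positive terms. Summing them over $j$ gives

$$\mu=\beta^{-\alpha}H_\alpha(\beta),\qquad\sigma^2=\beta^{-\alpha}H_{\alpha-1}(\beta).\tag{9}$$

In particular, the logarithm in the mean at $\alpha=1$ and the logarithm in the variance at $\alpha=2$ both come from $H_1$.

**Lemma 3.** *The function $h$ is bounded. As $\beta\to0$,*

$$H_p(\beta)\to A\zeta(p)\quad\text{for }p>1,\qquad H_1(\beta)\sim A\log(1/\beta).$$

*Proof.* Let $S(\lambda)=\#\{j\ge1:E_j\le\lambda\}$, and let $X$ be exponential with mean 1. Since $e^{-sE_j}=\mathbb P(E_j\le X/s)$,

$$h(s)=\mathbb E\big[s^\alpha S(X/s)\big].$$

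The function $S$ vanishes on $[0,E_1)$, and $S(\lambda)\sim L\lambda^\alpha$ by (1). So there is a constant $K$ with $S(\lambda)\le K\min(\lambda^\alpha,\lambda^{\alpha+1})$ for all $\lambda\ge0$. The variable $s^\alpha S(X/s)$ is therefore at most $K\min(X^\alpha,X^{\alpha+1}/s)$, and it tends to $LX^\alpha$ as $s\to0$. Taking expectations and using dominated convergence, we get, for some constant $C$,

$$h(s)\le C\min(1,1/s),\qquad \lim_{s\to0}h(s)=L\,\mathbb EX^\alpha=A.\tag{10}$$

The claim for $p>1$ now follows by dominated convergence in (8).

For $p=1$, fix $\varepsilon>0$. By (10) there is a constant $C_\varepsilon$ such that $|h(s)-A|\le\varepsilon+C_\varepsilon s$ for all $s>0$. Use this bound for $k\le1/\beta$, and use $h(s)\le C/s$ for $k>1/\beta$:

$$\Big|H_1(\beta)-A\sum_{k\le1/\beta}\frac1k\Big|\le\varepsilon\sum_{k\le1/\beta}\frac1k+C_\varepsilon+\frac C\beta\sum_{k>1/\beta}\frac1{k^2}.$$

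The last term is at most $2C$. Divide by $\sum_{k\le1/\beta}1/k\sim\log(1/\beta)$, let $\beta\to0$, and then let $\varepsilon\to0$. $\square$

**The hypotheses of Theorem 2.** The sum $\sum_je^{-sE_j}$ is finite because $h$ is bounded. By (2), $\beta\to0$ and $1/\beta=o(n)$. Put $\rho=(t/t_c)^\alpha<1$. Then (2), (9) and Lemma 3 give

$$
\begin{aligned}
\mu&\sim A\zeta(\alpha)\beta^{-\alpha}=\rho n&&\text{if }\alpha>1,\\
\mu&\sim L\beta^{-1}\log(1/\beta)\sim\rho n&&\text{if }\alpha=1.
\end{aligned}\tag{11}
$$

By (3), $\sigma^2=O(n/\beta)=o(n^2)$. Hence $(n-\mu)/\sigma\to+\infty$, and Theorem 2 applies. By (1), the sum

$$\sum_jE_j^{-2}=2\int_{E_1}^\infty S(\lambda)\lambda^{-3}\,d\lambda$$

is finite exactly when $\alpha<2$.

**The case $1\le\alpha<2$.** Theorem 2(a) gives the convergence of the series, and

$$\frac{N_0-\mathbb EN_0}{T/t}=k_Bt\,\beta(N_0-\mathbb EN_0)\Rightarrow k_Bt\,V=(t/t_c)W.$$

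Here $T/t$ equals $n/\log n$ if $\alpha=1$, and $n^{1/\alpha}$ otherwise.

**The case $\alpha\ge2$.** Theorem 2(b) gives $(N_0-\mathbb EN_0)/\sigma\Rightarrow\mathcal N(0,1)$. By (11), $A\beta^{-\alpha}=\rho n/\zeta(\alpha)$. So (9) and Lemma 3 give

$$
\begin{aligned}
\sigma^2&\sim\frac{\rho n}{\zeta(2)}\log(1/\beta)\sim\frac{3\rho}{\pi^2}\,n\log n&&\text{if }\alpha=2,\\
\sigma^2&\sim\rho\,\frac{\zeta(\alpha-1)}{\zeta(\alpha)}\,n&&\text{if }\alpha>2.
\end{aligned}
$$

The first line uses $\log(1/\beta)\sim\frac12\log n$ and $\zeta(2)=\pi^2/6$. These are the stated variances, and Theorem 1 is proved. $\square$

## 4. Further consequences

These remarks are not needed for Theorem 1. They hold under the hypotheses of Theorem 2.

**The criterion for normality is exact.** In case (a), the variable $-E_1V$ is $X_1$ plus an independent finite variable. Since $\mathbb Ee^{X_1}=\infty$, we have $\mathbb Ee^{-E_1V}=\infty$, so $V$ is not normal. Thus the condensate is asymptotically normal if and only if $\sum_jE_j^{-2}=\infty$.

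**The variance satisfies $\operatorname{Var}N_0\sim\sigma^2$.** In Step 4, $\mathbb EY^2=c^2\sigma^2$ converges to the second moment of the limit law, which is positive. Hence $Y^2$ is uniformly integrable, and $\mathbb E(Y^2\mathbf 1_{B^c})\to0$. It follows that $c^2\operatorname{Var}N_0=\operatorname{Var}(Y\mid B)=c^2\sigma^2+o(1)$.

**The exponentials in $V$ are the rescaled occupation numbers.** In case (a), combine (5) and (6) with $0\le X_j/E_j-\beta Z_j\le\beta$. The argument of Step 4 then gives, for every fixed $k$,

$$\beta\,\big(N_0-\mathbb EN_0,\ N_1,\dots,N_k\big)\Rightarrow\big(V,\ X_1/E_1,\dots,X_k/E_k\big).$$

## Appendix: Lyapunov's theorem for infinite sums

This is the classical argument. Let $G_j$ be a centered normal variable with the same variance as $Y_j$. Then $\mathbb E|G_j|^3\le2(\mathbb EY_j^2)^{3/2}\le2\,\mathbb E|Y_j|^3$. The first two moments of $Y_j$ and $G_j$ agree, so Taylor's formula gives, for real $\xi$,

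$$\big|\mathbb Ee^{i\xi Y_j}-\mathbb Ee^{i\xi G_j}\big|\le\tfrac16|\xi|^3\big(\mathbb E|Y_j|^3+\mathbb E|G_j|^3\big)\le\tfrac12|\xi|^3\,\mathbb E|Y_j|^3.$$

For numbers in the unit disc, $|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$. Applying this to the first $J$ factors and letting $J\to\infty$ gives

$$\Big|\mathbb Ee^{i\xi\sum_jY_j}-e^{-\xi^2/2}\Big|\le\tfrac12|\xi|^3\sum_j\mathbb E|Y_j|^3.$$

The right side tends to 0 as $n\to\infty$, and Lévy's continuity theorem finishes the proof.

## References

1. S. Chatterjee and P. Diaconis, *Fluctuations of the Bose–Einstein condensate*, J. Phys. A 47 (2014), 085201; arXiv:1306.3625.
2. A. Deuchert and X. Li, *Large deviations for the Bose–Einstein condensate of the ideal gas in the canonical ensemble*, arXiv:2608.26378 (2026).
3. M. Holthaus, K. T. Kapale and M. O. Scully, *Influence of boundary conditions on statistical properties of ideal Bose–Einstein condensates*, Phys. Rev. E 65 (2002), 036129.
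4. S. V. Tarasov, Vl. V. Kocharovsky and V. V. Kocharovsky, *Universal scaling in the statistics and thermodynamics of a Bose–Einstein condensation of an ideal gas in an arbitrary trap*, Phys. Rev. A 90 (2014), 033605.
5. S. Augustynowicz, J. Okoński, M. B. Kruk, I. Zebergs, J. J. Arlt, K. Rzążewski and K. Pawłowski, *Ensemble-dependent condensate statistics and correlations in an ideal Bose gas*, arXiv:2610.36118 (2026).
6. B. Fristedt, *The structure of random partitions of large integers*, Trans. Amer. Math. Soc. 337 (1993), 703–735.
7. L. Devroye, *Non-Uniform Random Variate Generation*, Springer, 1986.
8. P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.
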